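\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\begin{center}
{\LARGE\bf Optimal probabilistic teleportation and information splitting via cluster states, and near-optimal teleportation via any pure channel}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In controlled teleportation, a sender transfers an unknown $k$-level state to a receiver with the help of a third party. We study the largest probability $P_k$ with which this can be done exactly when the three parties share a pure state. We prove an upper bound $U_k$ that extends the Lo--Popescu--Vidal formula to three parties and holds for all separable operations. For any number of partially entangled four-qubit cluster states, and for every $k$, one measurement by the controller attains this bound. For an arbitrary pure channel and $K\ge2k$, we prove that $P_k\ge(1-2k/K)U_K$, and that $U_K\le P_k\le U_k$ if $K\ge4k\ln K$. These single-copy bounds hold at every value of the success probability and do not involve the dimensions of the channel. The factor $2$ is optimal, and the logarithm is necessary for protocols in which the controller measures first. As consequences, we improve the known bound for deterministic conversion, find the second-order behaviour for many copies, and optimize the splitting of a two-particle state. In all our protocols, a failure leaves the unknown state intact.
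\end{abstract}

{\bf Keywords}: Controlled teleportation; Cluster state; Entanglement of assistance; Information splitting.

{\bf PACS No.}: 03.65.Ud, 03.67.Hk, 03.67.Mn.

\section{Introduction}

Imagine that you must send an irreplaceable object to a friend by an unreliable courier. You would want to know the best possible chance of delivery, and you would want to keep the object whenever delivery is going to fail. An unknown quantum state is such an object, because it cannot be copied. Teleportation \cite{BBC} delivers it with certainty through a maximally entangled pair. In controlled teleportation \cite{KB}, the sender Alice and the receiver Chika instead share a state with a controller, Bob. If this state is only partially entangled, exact delivery can become a matter of chance.

Gonz\'alez Ram\'irez et al.\ \cite{GR} proposed a scheme of this kind for one qubit, with the channel
\begin{equation}
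\ket{\phi}_{1234}=\alpha\ket{0000}+\beta\ket{1010}+\gamma\ket{0101}-\eta\ket{1111}.
\label{cluster}
\end{equation}
The coefficients are real and nonzero. Alice holds qubit 1, Bob holds qubits 2 and 3, and Chika holds qubit 4. Zhang et al.\ \cite{Zh} pointed out that a failed run of that scheme does not return the input to Alice. They repaired it with an idea of Roa and Groiseau \cite{RG}. Their protocol succeeds with probability $p_0=2\min(\alpha^2,\eta^2)+2\min(\beta^2,\gamma^2)$, and hence with probability $1-(1-p_0)^n$ when $n$ cluster states are tried in turn.

The general problem is to find the largest success probability $P_k$ for a $k$-level input, $k\ge2$, over all local operations and classical communication (LOCC). It belongs to the theory of entanglement of assistance \cite{DiV}. Without a controller, the answer is due to Lo and Popescu \cite{LP} and Vidal \cite{Vi}. With a controller, it is known when Alice and Chika hold one qubit each (\cite{GYL,PWC} and references therein). It is also known for a class of entanglement swapping channels in which the weakest link is the only obstruction \cite{HS}. For general channels, it can help to let Alice and Chika act before Bob \cite{GS}. The one-shot formulas of Refs.~\cite{BD,RFWG}, which concern approximate conversion, leave Bob's measurement to be optimized. For many copies, the optimal rate is the smaller of the entropies of Alice and Chika \cite{SVW}.

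The closest work is that of Vrana \cite{Vr}, who determined the error exponents for every pure channel. He also proved a single-copy bound for success probability one. Let $\rho$ be the state of Alice and Chika, let $\lambda$ be the largest eigenvalue of either marginal $\rho_A$, $\rho_C$, and let $d_A,d_B,d_C$ be the local dimensions. Then, up to rounding, his result reads
\begin{equation}
P_k=1\quad\text{if}\quad 4k\lambda\ln\!\big[2d_B^4(d_A+d_C)\big]\le1 .
\label{vrana}
\end{equation}

In this paper we treat the single-copy problem at every success probability, for pure channels of any finite dimension. The governing quantity is
\begin{equation}
U_k=\min\ \frac{k}{k-a-c}\,\Tr\big[\rho\,(\Pi_A\otimes\Pi_C)\big],
\label{U}
\end{equation}
where the minimum is over orthogonal projectors $\Pi_A,\Pi_C$ whose kernels have dimensions $a,c$ with $a+c<k$. The terms with $a=0$ or $c=0$ are the familiar bounds obtained by merging Bob with one of the other parties. The remaining terms are tripartite, and they can be much smaller. In Section 2 we prove that
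\begin{equation}
P_k\le U_k,\quad\text{with equality if $\rho$ is diagonal in a basis $\{\ket i_A\ket j_C\}$.}
\label{main1}
\end{equation}
The equality covers any number of the states (\ref{cluster}).

In Section 3 we turn to arbitrary pure channels. Let $P_k^{\to}\le P_k$ be the optimum when Bob measures first, announces his result and takes no further part. For every integer $K\ge2k$, with $r=K/k$, we prove that
\begin{align}
P_k^{\to}&\ge\big(1-\min\{2/r,\ re^{-r/4}\}\big)\,U_K, \label{main2}\\
P_k^{\to}&\ge U_K\qquad\text{if } r\ge4\ln K. \label{main3}
\end{align}
Thus, at any prescribed success probability, (\ref{U}) determines the number of qubits that can be teleported to within $2+\log_2\ln K$, up to rounding. Here $K$ is the largest dimension that (\ref{main1}) allows. Section 4 applies the results to information splitting, and Section 5 concludes.

\section{Probabilistic teleportation of an arbitrary $k$-level state via cluster states}

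We first recall that the task is equivalent to preparing $\ket{\Phi_k}=k^{-1/2}\sum_m\ket{mm}$ between Alice and Chika. Suppose that a protocol reproduces every pure input whenever it reports success. Every vector is then an eigenvector of each Kraus operator of the successful branch, so these operators are multiples of the identity. Hence the success probability does not depend on the input, and sending half of $\ket{\Phi_k}$ prepares $\ket{\Phi_k}$ with that probability. Conversely, the parties can first try to prepare $\ket{\Phi_k}$ and teleport only if they succeed. All our protocols work in this order, so a failure never disturbs the input.

Now suppose that the channel has the form
\begin{equation}
\ket\psi=\sum_{i,j}c_{ij}\ket i_A\ket{ij}_B\ket j_C,\qquad p_{ij}=|c_{ij}|^2,
\label{diag}
\end{equation}
with orthonormal $\ket{ij}_B$. Every purification of a diagonal $\rho$ has this form, and the form is preserved by tensor products. The state (\ref{cluster}) has $c_{00}=\alpha$, $c_{10}=\beta$, $c_{01}=\gamma$ and $c_{11}=-\eta$. For a set $S$ of rows and a set $T$ of columns, let $\ell$ be the total number of omitted rows and columns, and put
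\begin{equation}
u=\min_{S,T:\ \ell<k}\ \frac{k}{k-\ell}\sum_{i\in S,\,j\in T}p_{ij}.
\label{u}
\end{equation}
This is (\ref{U}) restricted to diagonal projectors, so $u\ge U_k$. We shall construct a measurement for Bob that succeeds with probability $u$. We may assume $u>0$, and we set $\theta=u/k$.

Consider a network with an arc of capacity $\theta$ from the source to each row, an arc of capacity $p_{ij}$ from row $i$ to column $j$, and an arc of capacity $\theta$ from each column to the sink. Take the cut that leaves the rows $S$ with the source and the columns $T$ with the sink. Its capacity is $\ell\theta+\sum_{S\times T}p_{ij}$, which is at least $k\theta$ by (\ref{u}). The max-flow min-cut theorem \cite{FF} therefore gives a flow $(f_{ij})$ of value $k\theta$ with $0\le f_{ij}\le p_{ij}$.

The matrix $f/\theta$ has row and column sums at most $1$ and total sum $k$. It is thus a flow of integer value in the same network with unit capacities. By the integrality of flow polytopes, it is a convex combination of integer flows, that is, of matchings with $k$ edges:
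\[
f_{ij}=\theta\sum_{\mu\ni(i,j)}g_\mu,\qquad g_\mu>0,\qquad\sum_\mu g_\mu=1 .
\]
Each matching $\mu=\{(i_m,j_m)\}_{m=0}^{k-1}$ has distinct rows and distinct columns, and $c_{ij}\ne0$ on its edges. With $\omega=e^{2\pi\mathrm i/k}$ and $s=0,\dots,k-1$, define
\begin{equation}
\ket{b_{\mu s}}=\sqrt{\frac{\theta g_\mu}{k}}\sum_{m=0}^{k-1}\frac{\omega^{sm}}{c^*_{i_mj_m}}\ket{i_mj_m}_B .
\label{povm}
\end{equation}
Summing over $s$ cancels the off-diagonal terms, so that
\[
\sum_{\mu,s}\ket{b_{\mu s}}\bra{b_{\mu s}}=\sum_{p_{ij}>0}\frac{f_{ij}}{p_{ij}}\ket{ij}\bra{ij}\le I .
\]
Bob can therefore complete these operators to a positive-operator valued measure (POVM) by adding one failure outcome. If he obtains $(\mu,s)$, Alice and Chika are left with
\begin{equation}
\langle b_{\mu s}\ket\psi=\sqrt{\theta g_\mu}\ \frac1{\sqrt k}\sum_m\omega^{-sm}\ket{i_m}_A\ket{j_m}_C .
\label{out}
\end{equation}
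This is $\ket{\Phi_k}$ up to known labels and phases. The total success probability is $\sum_{\mu,s}\theta g_\mu=u$.

Next we show that $P_k\le U_k$, for any pure channel. We identify a vector $\sum M_{ij}\ket i_A\ket j_C$ with the matrix $M$, whose Hilbert--Schmidt norm is denoted by $\|M\|$. Write $\ket\psi=\sum_x\ket x_B\ket{M_x}$, so that $\rho=\sum_x\ket{M_x}\bra{M_x}$. For $0\le X,Y\le I$, put
\[
w(X,Y)=\Tr[\rho(X\otimes Y^T)]=\sum_x\Tr(M_x^\dagger XM_xY),\qquad \ell(X,Y)=\Tr(I-X)+\Tr(I-Y).
\]

Consider any separable operation; this class contains LOCC. We treat the discarding of a system as a local measurement. The successful Kraus operators then have the form $A_y\otimes\bra{b_y}\otimes C_y$, where $A_y$ and $C_y$ map into $\mathbb C^k$. Since the target is pure, each of them produces a multiple of $\ket{\Phi_k}$. With $N_y=\langle b_y\ket\psi$ and a suitable choice of phase, this means that
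\[
A_yN_yC_y^T=\sqrt{q_y/k}\;I_k ,
\]
where $\sum_yq_y$ is the success probability.

Let $X,Y$ be projectors with $\ell=\ell(X,Y)<k$. We apply the same Kraus operators to the vector $(X\otimes I\otimes Y^T)\ket\psi$, whose squared norm is $w(X,Y)$. Branch $y$ now yields $A_yXN_yYC_y^T$. The difference
\[
N_y-XN_yY=(I-X)N_y+XN_y(I-Y)
\]
has rank at most $\ell$. Hence $A_yXN_yYC_y^T$ still acts as multiplication by $\sqrt{q_y/k}$ on a subspace of dimension at least $k-\ell$. The operation does not increase the trace, and so
\[
w(X,Y)\ge\sum_y\|A_yXN_yYC_y^T\|^2\ge\frac{k-\ell}{k}\sum_yq_y .
\]
This proves $P_k\le U_k$. For the channel (\ref{diag}) we obtain $u\le P_k^\to\le P_k\le U_k\le u$, which completes the proof of (\ref{main1}).

Let us look at some special cases. For projectors we always have $w\ge1-\lambda\ell$, and removing a single top eigenvector gives $w=1-\lambda$. Consequently, for every channel,
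\begin{equation}
U_k=1\quad\Longleftrightarrow\quad k\lambda\le1 .
\label{one}
\end{equation}
For the channels (\ref{diag}), the logarithmic factor in (\ref{vrana}) therefore disappears altogether. For $n$ copies of (\ref{cluster}) we have $\lambda=\lambda_0^n$, where
\[
\lambda_0=\max\{\alpha^2+\beta^2,\ \alpha^2+\gamma^2,\ \eta^2+\beta^2,\ \eta^2+\gamma^2\}=1-p_0/2 .
\]
The optimum for a single qubit is then
\begin{equation}
P_2=\min\{1,\ 2(1-\lambda_0^n)\}.
\label{qubit}
\end{equation}
For $n=1$ this agrees with Ref.~\cite{Zh}. For $n\ge2$ and $p_0<1$, it is strictly larger than $1-(1-p_0)^n=1-(2\lambda_0-1)^n$, by strict convexity of the $n$th power. It also reaches $1$ after finitely many copies.

Entanglement swapping is the case in which $(p_{ij})$ is a product distribution. Let $E_a$ and $E'_a$ be the Schmidt weights of the two links that remain after the $a$ largest are removed. Then (\ref{u}) becomes
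\begin{equation}
P_k=\min_{a+c<k}\frac{k}{k-a-c}\,E_aE'_c .
\label{swap}
\end{equation}
This holds for all pairs of pure links, including those outside the weakest-link class of Ref.~\cite{HS}.

Finally, suppose that an eavesdropper, Eve, reads all the classical messages, and that the shared state really is $\ket\psi$. Since this state is pure, Eve is uncorrelated with it. Bob's outcome is produced without touching the input, and Alice's Bell measurement on the input and her half of $\ket{\Phi_k}$ has a uniformly distributed outcome. Eve therefore learns nothing about the input. We make no claim about an attacker who alters the channel during its distribution.

\section{Probabilistic teleportation via an arbitrary pure channel}

In this section we prove (\ref{main2}) and (\ref{main3}) and examine their sharpness. By (\ref{U}), the inequality
\begin{equation}
w(X,Y)\ge U_K\big(1-\ell(X,Y)/K\big)
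\label{w}
\end{equation}
holds for all projectors; it is trivial when $\ell\ge K$. It extends to all $0\le X,Y\le I$, because such operators are averages of projectors, $w$ is bilinear and $\ell$ is affine.

Suppose that Bob's measurement leaves the unnormalized state $M$, with squared singular values $\sigma_1\ge\sigma_2\ge\cdots$. By Refs.~\cite{LP,Vi}, the best contribution of this outcome to the success probability is
\begin{equation}
v_k(M)=\min_{0\le l<k}\frac{k}{k-l}\sum_{i>l}\sigma_i .
\label{v}
\end{equation}
Bob's rank-one POVMs realize exactly the decompositions $\rho=\sum_y\ket{N_y}\bra{N_y}$ \cite{HJW}. Hence $P_k^\to=F(\rho)$, where $F(\rho)$ is the maximum of $\sum_yv_k(N_y)$ over these decompositions. The maximum is attained, by continuity and Carath\'eodory's theorem.

Let $V$ be the span of the $M_x$, which is the support of $\rho$. On the cone of positive operators on $V$, the function $F$ is concave and homogeneous of degree one, and $\rho$ is an interior point. A supporting hyperplane at $\rho$ gives a Hermitian form $H(M)=\bra MH\ket M$ with
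\begin{equation}
H(M)\ge v_k(M)\ge0\quad\text{for all } M\in V,\qquad\sum_xH(M_x)=P_k^\to .
\label{H}
\end{equation}
We shall bound $P_k^\to$ by testing $H$ on suitably chosen matrices.

We begin with the term $2/r$ in (\ref{main2}). Fix $\delta>0$, and let $M$ maximize
\[
G(M)=\ln\det(I+MM^\dagger)-H(M)-\delta\|M\|^2
\]
over $V$. A maximizer exists because $G\to-\infty$ as $\|M\|\to\infty$. Stationarity under rescaling of $M$ gives
\[
\kappa:=\sum_i\frac{\sigma_i}{1+\sigma_i}=H(M)+\delta\|M\|^2 .
\]
Suppose that $\kappa\ge k$. Then $M\ne0$, and $\sum_{i>l}\sigma_i\ge\kappa-l\ge\kappa(1-l/k)$ for every $l<k$. This gives $v_k(M)\ge\kappa>H(M)$, contrary to (\ref{H}). Hence $\kappa<k$.

Put $X=(I+MM^\dagger)^{-1}$ and $Y=(I+M^\dagger M)^{-1}=I-M^\dagger XM$, so that $\ell(X,Y)=2\kappa<2k$. For $N\in V$ and complex $z$, differentiation gives
\begin{align*}
\partial_z\partial_{\bar z}\ln\det\big[I+(M+zN)(M+zN)^\dagger\big]\Big|_{z=0}
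&=\Tr(XNN^\dagger)-\Tr(XNM^\dagger XMN^\dagger)\\
&=\Tr(N^\dagger XNY).
\end{align*}
The Laplacian of $G(M+zN)$ is nonpositive at a maximum, so $\Tr(N^\dagger XNY)\le H(N)+\delta\|N\|^2$. Taking $N=M_x$ and summing over $x$, we find $w(X,Y)\le P_k^\to+\delta$. Using (\ref{w}) and letting $\delta\to0$, we obtain
\begin{equation}
P_k^\to\ge(1-2k/K)\,U_K .
\label{lin}
\end{equation}

For the remaining bounds we first treat channels whose marginals have no large eigenvalue. Assume that $\rho_A,\rho_C\le\Lambda I$ for some number $\Lambda$ with $\tau:=1/(k\Lambda)\ge1$. We claim that
\begin{equation}
P_k^\to<1\quad\Longrightarrow\quad\max\{1-P_k^\to,\ 1/k\}<2\tau e^{-\tau/2}.
\label{flat}
\end{equation}

To prove this, assume $P_k^\to<1$ and denote the maximum in (\ref{flat}) by $\epsilon$. The Hermitian form $\Psi(M)=H(M)-P_k^\to\|M\|^2$ satisfies $\sum_x\Psi(M_x)=0$. We build a random element of $V$ by the steps
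\[
Z_0=0,\qquad Z_x=Z_{x-1}+\xi_xz_xM_x\quad(x=1,\dots,d_B),
\]
and call the final matrix $Z$. The $\xi_x$ are independent fair signs. The phase $z_x$ is chosen, as a function of the earlier signs, so that $z_x\bra{Z_{x-1}}\Psi\ket{M_x}$ has zero real part. (This device is familiar from proofs of the convexity of the numerical range.) Then $\Psi(Z_x)=\Psi(Z_{x-1})+\Psi(M_x)$ for either value of $\xi_x$. Consequently, $\Psi(Z)=0$ in every realization, while $\mathbb E\|Z\|^2=\sum_x\|M_x\|^2=1$.

Let $\sigma_i$ now be the squared singular values of $Z$. For $t>0$, put $h(\sigma)=\cosh(t\sqrt\sigma)-1$. Its power series shows that $h$ is convex and that $h(\sigma)/\sigma$ is increasing. We shall estimate $\mathbb E\sum_ih(\sigma_i)$ from both sides.

By (\ref{H}), we have $v_k(Z)\le H(Z)=P_k^\to\|Z\|^2$. If $Z\ne0$, the minimum in (\ref{v}) is therefore attained at some $l\ge1$, and
\[
\sum_{i\le l}\sigma_i\ge\big[1-P_k^\to(1-l/k)\big]\|Z\|^2\ge\max\{1-P_k^\to,\ l/k\}\,\|Z\|^2 .
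\]
The mean $\bar\sigma$ of these $l$ values thus satisfies $\bar\sigma\ge\|Z\|^2/k$ and $l\bar\sigma\ge\epsilon\|Z\|^2$. It follows that
\[
\sum_ih(\sigma_i)\ge l\bar\sigma\,\frac{h(\bar\sigma)}{\bar\sigma}\ge\epsilon k\,h(\|Z\|^2/k).
\]
The inequality between the outer terms also holds when $Z=0$. Jensen's inequality now gives
\begin{equation}
\mathbb E\sum_ih(\sigma_i)\ge\epsilon k\,h(1/k).
\label{low}
\end{equation}

For the other direction we use a consequence of Lieb's concavity theorem \cite[Corollary 3.3]{Tr}: for a fixed Hermitian matrix $L$ and a random Hermitian matrix $D$,
\[
\mathbb E\Tr e^{L+D}\le\Tr\exp\big(L+\ln\mathbb Ee^{D}\big).
\]
Write $\widehat N=\left(\begin{smallmatrix}0&N\\N^\dagger&0\end{smallmatrix}\right)$. Conditionally on the earlier signs, the increment $D=t\xi_x\widehat{z_xM_x}$ satisfies
\[
\ln\mathbb Ee^D=\ln\cosh\big(t\,\widehat{z_xM_x}\big)\le\tfrac{t^2}{2}\big(M_xM_x^\dagger\oplus M_x^\dagger M_x\big).
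\]
The right-hand side does not depend on $z_x$, so it is not random. Since $\Tr\exp$ is monotone, we can remove the signs one at a time, starting with the last. The result is
\[
\mathbb E\Tr e^{t\widehat Z}\le\Tr\exp\big[\tfrac{t^2}{2}(\rho_A\oplus\rho_C^T)\big].
\]
The nonzero eigenvalues of $\widehat Z$ are $\pm\sqrt{\sigma_i}$. The eigenvalues of $\rho_A\oplus\rho_C^T$ lie in $[0,\Lambda]$ and sum to $2$. Subtracting $d_A+d_C$ from both sides and bounding the exponential by its chord on $[0,\Lambda]$, we get
\begin{equation}
\mathbb E\sum_ih(\sigma_i)\le\big(e^{t^2\Lambda/2}-1\big)/\Lambda .
\label{up}
\end{equation}

Now take $t=\tau\sqrt k$ and write $\zeta=e^{\tau/2}$. Equations (\ref{low}) and (\ref{up}) give
\[
\epsilon\le\tau\,\frac{e^{\tau/2}-1}{\cosh\tau-1}=\frac{2\tau\zeta^2}{\zeta^3+\zeta^2-\zeta-1}<\frac{2\tau}{\zeta},
\]
because $\zeta^2-\zeta-1>0$ for $\zeta\ge\sqrt e$. This proves (\ref{flat}). The choice $\Lambda=\lambda$ already shows that
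\begin{equation}
P_k^\to=1\quad\text{if}\quad2k\lambda\ln(2/\lambda)\le1 .
\label{det}
\end{equation}
Since $2/\lambda\le d_A+d_C$, this condition is weaker than that in (\ref{vrana}) for every channel, and it contains no local dimension.

It remains to bring a general channel into the range of (\ref{flat}). Vrana \cite{Vr} uses a truncation for a similar purpose in the many-copy limit. For a single copy we need local filters that succeed with probability at least $U_K$, and we find them by a constrained version of operator scaling \cite{Gu}. Assume $U_K>0$, put $\theta=2U_K/K$, and let $(X,Y)$ minimize
\[
w(X,Y)-\theta\ln\det X-\theta\ln\det Y\qquad\text{over }0<X,Y\le I .
\]
The minimum exists because all three terms are nonnegative and their sum diverges as either determinant tends to zero. Alice applies the filter $X^{1/2}$ and Chika applies $(Y^{1/2})^T$. The probability that both succeed is $q=w(X,Y)$.

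Keep $Y$ fixed and put $R=\sum_xM_xYM_x^\dagger$, so that $w(X,Y)=\Tr XR$. Work in an eigenbasis of $R$. Replacing $X$ by its diagonal part preserves both $\Tr XR$ and the constraint. By Hadamard's inequality, it strictly increases $\det X$ unless $X$ is already diagonal. Hence $X$ is diagonal, and minimizing entry by entry gives $X_{ii}=\min\{1,\theta/R_{ii}\}$, with $X_{ii}=1$ if $R_{ii}=0$. Alice's unnormalized marginal after both filters is therefore
\[
X^{1/2}RX^{1/2}=\min\{R,\theta\}\le\theta I .
\]
The same argument applies to Chika's marginal.

Let $X_0,Y_0$ project onto the eigenspaces of $X,Y$ with eigenvalue $1$, and let $a,c$ be the dimensions of their kernels. Exactly $a$ eigenvalues of $R$ exceed $\theta$, so
\[
q=\Tr\min\{R,\theta\}=a\theta+w(X_0,Y)\ge a\theta+w(X_0,Y_0).
\]
Likewise, $q\ge c\theta+w(X_0,Y_0)$. Averaging these two inequalities and using (\ref{w}), we obtain
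\begin{equation}
q\ge\frac{a+c}{K}\,U_K+\Big(1-\frac{a+c}{K}\Big)U_K=U_K .
\label{q}
\end{equation}

The normalized marginals of the filtered channel are thus at most $\theta/q\le2/K$. We can apply (\ref{flat}) to this channel with $\Lambda=2/K$ and $\tau=r/2$. It yields $\ket{\Phi_k}$ with probability at least $1-re^{-r/4}$. It does so with certainty if $re^{-r/4}\le1/k$, that is, if $r\ge4\ln K$. The filters commute with Bob's measurement, so he may still measure first. Together with (\ref{q}) and (\ref{lin}), this proves (\ref{main2}) and (\ref{main3}).

Let us now examine how much could be improved. We have $P_k>0$ exactly when $V$ contains a matrix of rank at least $k$ \cite{CDS}. Similarly, $U_K>0$ exactly when the noncommutative rank of $V$ is at least $K$ \cite{FR}. Inequality (\ref{lin}) is therefore a quantitative counterpart of the known fact that these two ranks differ by at most a factor of two \cite{FR}.

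The example of Derksen and Makam \cite{DM} shows that the factor is needed here as well. Let $e_1,\dots,e_{2m+1}$ be an orthonormal basis of $\mathbb C^{2m+1}$. Take $M_x$ proportional to the map $v\mapsto e_x\wedge v$ from the $m$th to the $(m+1)$th exterior power. Both spaces have dimension $K=\binom{2m+1}{m}$ and both marginals equal $I/K$, so $U_K=1$ by (\ref{one}). However, every nonzero element of $V$ has rank $\binom{2m}{m}=K(m+1)/(2m+1)$, and $P_k=0$ for all larger $k$. Letting $m$ grow, we see that no fixed ratio $K/k$ below $2$ guarantees even a positive success probability.

The exponential in (\ref{main2}) and the logarithm in (\ref{main3}) also have the right form for $P_k^\to$. Let $r$ be a positive integer, and put $k=9^{8r}$ and $K=rk$. By comparison of volumes, a maximal $1$-separated subset of the unit sphere of $\mathbb C^{8r}$ has at most $3^{16r}=k$ points. Every unit vector lies within distance $1$ of one of them, and so has squared overlap at least $1/4$ with it. Pad this set to $k$ points and list each point $r$ times, obtaining $u_1,\dots,u_K$. The channel $K^{-1/2}\sum_i\ket i_A\ket{u_i}_B\ket i_C$ has $U_K=1$ by (\ref{one}).

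Let Bob use any POVM $\{\ket{b_y}\bra{b_y}\}$ on this channel, so that $\sum_y\|b_y\|^2=8r$. Outcome $y$ leaves the squared singular values $|\langle b_y|u_i\rangle|^2/K$, and the $r$ largest of them sum to at least $\|b_y\|^2/(4k)$. Taking $l=r$ in (\ref{v}) and summing over $y$, we find
\begin{equation}
P_k^\to\le\frac{1-2r/k}{1-r/k}\le1-r\,9^{-8r}.
\end{equation}
Hence the loss in (\ref{main2}) cannot decay faster than exponentially in $r$. Since $r$ is of order $\ln K$ in this example, the condition in (\ref{main3}) cannot be relaxed to $r=o(\ln K)$.

The bounds also give the second-order term beyond the rate of Ref.~\cite{SVW}. For $\theta>0$, let $\Pi$ be the tensor product of the spectral projectors of $\rho_A$ and $\rho_C$ for eigenvalues at most $\theta$, and put $\pi(\theta)=\Tr\rho\Pi$. Then, for $k\theta>2$ in the first inequality and all $\theta$ in the second,
\begin{equation}
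U_k\le\frac{\pi(\theta)}{1-2/(k\theta)},\qquad U_K\ge\pi(\theta)-2\sqrt{K\theta}.
\label{spec}
\end{equation}
The first holds because each marginal has at most $1/\theta$ eigenvalues above $\theta$. For the second, take projectors $X,Y$ with $\ell<K$ and put $\Gamma=X\otimes Y^T$. Both marginals of $\Pi\ket\psi$ are at most $\theta I$, so $\|(I-\Gamma)\Pi\psi\|^2\le\ell\theta$. Therefore
\[
\pi=\bra\psi\Gamma\Pi\ket\psi+\bra\psi(I-\Gamma)\Pi\ket\psi\le\sqrt{w\pi}+\sqrt{\ell\theta}\le\tfrac12(w+\pi)+\sqrt{K\theta},
\]
which gives $w\ge\pi-2\sqrt{K\theta}$, as required.

We apply (\ref{spec}) to $n>2$ copies of a fixed channel, with $\theta=n/k$ in the first inequality and with $K=nk$, $\theta=1/(n^2k)$ in the second. Equations (\ref{main1}) and (\ref{lin}) give
\[
\pi\big(1/(n^2k)\big)-o(1)\le P_k\le\pi(n/k)+o(1).
\]
On one copy, the commuting observables $-\log_2\rho_A$ and $-\log_2\rho_C$ have a joint distribution whose means are the entropies $S_A$ and $S_C$. Assume that both variances are positive, and let $(G_A,G_C)$ be a centred Gaussian vector with the same covariance matrix. For $\log_2k=n\min\{S_A,S_C\}+y\sqrt n+o(\sqrt n)$, the central limit theorem now yields
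\begin{equation}
\lim_{n\to\infty}P_k=\begin{cases}\Pr[G_A\ge y]&\text{if }S_A<S_C,\\ \Pr[G_C\ge y]&\text{if }S_C<S_A,\\ \Pr[G_A\ge y,\ G_C\ge y]&\text{if }S_A=S_C.\end{cases}
\end{equation}
For swapping with two identical links and $y=0$, the limit is $1/4$, although each bipartite bound allows $1/2$.

\section{Optimal splitting of an arbitrary two-particle state}

In information splitting, Alice distributes a state so that Bob and Chika can recover it together but neither can recover it alone. Reference~\cite{GR} splits a two-qubit state using one cluster state and a Bell pair between Alice and Chika. Let us allow arbitrary coefficients in (\ref{cluster}) and replace the Bell pair by $\sqrt{1-\nu}\,\ket{00}+\sqrt\nu\,\ket{11}$, with $\nu\le1/2$. Concentrating the two resources separately succeeds with probability $2(1-\lambda_0)\cdot2\nu$. On the other hand, one of the two four-dimensional marginals has the eigenvalue $\nu(1-\lambda_0)$, and we may keep only its eigenvector in (\ref{U}). Thus $P_4=4\nu(1-\lambda_0)$ for this channel.

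The direct pair bypasses Bob, however. In the protocol of Ref.~\cite{GR}, Chika can recover one of the two qubits from Alice's announcement alone. To place both qubits under Bob's control, let the channel consist of $n$ cluster states only. Bob performs the POVM (\ref{povm}) with $k=4$. If he succeeds, he announces the matching $\mu$ and keeps $s$. Alice and Chika relabel $i_m$ and $j_m$ as $m$ and carry out ordinary teleportation. By (\ref{out}), an input $\sum_ma_m\ket m$ reaches Chika as $\sum_m\omega^{-sm}a_m\ket m$, up to a global phase. She recovers it when Bob reveals $s$.

The success probability is (\ref{u}). By (\ref{main1}), no LOCC protocol that delivers the state exactly to Chika can exceed it. Table~\ref{tab} evaluates (\ref{qubit}) and (\ref{swap}) for one choice of coefficients. For two qubits and $n=3,4$, the minimum is the tripartite term $a=c=1$, so the bipartite bounds do not give the optimum.

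\begin{table}[ht]
\centering
\caption{\footnotesize Success probabilities with $n$ cluster states for $\alpha=0.8$, $\beta=\gamma=0.4$ and $\eta=0.2$, rounded to three decimals. ``Copy by copy'' is the probability of at least one, or at least two, successes in $n$ runs of the protocol of Ref.~\cite{Zh}, for which $p_0=0.4$.}
\label{tab}
\vspace{6pt}
\begin{tabular}{lccccccc}\hline\hline
$n$&1&2&3&4&5&6&7\\ \hline
One qubit, copy by copy&0.400&0.640&0.784&0.870&0.922&0.953&0.972\\
One qubit, optimum&0.400&0.720&0.976&1&1&1&1\\ \hline
Two qubits, copy by copy&0&0.160&0.352&0.525&0.663&0.767&0.841\\
Two qubits, optimum&0&0.160&0.476&0.697&0.896&0.984&1\\
Two qubits, bipartite bound&0&0.160&0.651&0.787&0.896&0.984&1\\ \hline\hline
\end{tabular}
\end{table}

Let us finally check what each party holds when the protocol is followed. Bob's record and the public messages are independent of the input, so neither Bob nor Eve learns anything about it. Given $\mu$, the value of $s$ is uniform. Without $s$, Chika therefore holds the input completely dephased in the computational basis. She has access to its populations but to none of its coherences. Complete dephasing breaks entanglement, so her average fidelity over pure inputs is at most the classical value $2/(k+1)=2/5$ \cite{HHH}, whatever deterministic recovery she applies.

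\section{Conclusion}

We have found the exact optimal probability of controlled teleportation through any number of partially entangled four-qubit cluster states, for inputs of any dimension. The optimum is set by a minimum cut, and it is attained by one measurement of the controller, built from a maximum flow. For every pure tripartite channel, the same quantity $U_k$ bounds the optimum from above and, after a modest change of $k$, from below. In particular, if any separable protocol teleports $m$ qubits with probability $p$, then a protocol in which the controller measures first teleports $m-j$ qubits with probability at least $(1-2^{1-j})p$, for $1\le j<m$.

The equality $P_k=U_k$ does not hold for all channels, as the exterior-power example shows. We have not determined the best constant in (\ref{main3}), nor whether unrestricted two-way communication can remove the logarithm there.

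\begin{thebibliography}{99}
\bibitem{BBC} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres and W. K. Wootters, Phys. Rev. Lett. {\bf 70}, 1895 (1993).
\bibitem{KB} A. Karlsson and M. Bourennane, Phys. Rev. A {\bf 58}, 4394 (1998).
\bibitem{GR} M. D. Gonz\'alez Ram\'irez, B. J. Falaye, G.-H. Sun, M. Cruz-Irisson and S.-H. Dong, Front. Phys. {\bf 12}, 120306 (2017); arXiv:1703.01667.
\bibitem{Zh} M. Zhang, S. Shi, Y. Liu, Q. Zheng and Y. Wang, Comment on ``Quantum teleportation and information splitting via four-qubit cluster state and a Bell state'', arXiv:1807.11635.
\bibitem{RG} L. Roa and C. Groiseau, Phys. Rev. A {\bf 91}, 012344 (2015).
\bibitem{DiV} D. P. DiVincenzo, C. A. Fuchs, H. Mabuchi, J. A. Smolin, A. Thapliyal and A. Uhlmann, Entanglement of assistance, arXiv:quant-ph/9803033.
\bibitem{LP} H.-K. Lo and S. Popescu, Phys. Rev. A {\bf 63}, 022301 (2001).
\bibitem{Vi} G. Vidal, Phys. Rev. Lett. {\bf 83}, 1046 (1999).
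\bibitem{GYL} T. Gao, F.-L. Yan and Y.-C. Li, Optimal controlled teleportation, arXiv:0710.1055.
\bibitem{PWC} K. Pollock, G. Wang and E. Chitambar, Entanglement of assistance in three-qubit systems, arXiv:2010.11431.
\bibitem{HS} L. Hardy and D. D. Song, Entanglement swapping chains for general pure states, arXiv:quant-ph/0006132.
\bibitem{GS} G. Gour and R. W. Spekkens, Entanglement of assistance is not a bipartite measure nor a tripartite monotone, arXiv:quant-ph/0512139.
\bibitem{BD} F. Buscemi and N. Datta, General theory of environment-assisted entanglement distillation, arXiv:1009.4464.
\bibitem{RFWG} B. Regula, K. Fang, X. Wang and M. Gu, One-shot entanglement distillation beyond local operations and classical communication, arXiv:1906.01648.
\bibitem{SVW} J. A. Smolin, F. Verstraete and A. Winter, Phys. Rev. A {\bf 72}, 052317 (2005).
\bibitem{Vr} P. Vrana, Error exponents for tripartite-to-bipartite entanglement transformations, arXiv:2507.13778.
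\bibitem{FF} L. R. Ford and D. R. Fulkerson, {\it Flows in Networks} (Princeton University Press, 1962).
\bibitem{HJW} L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A {\bf 183}, 14 (1993).
\bibitem{Tr} J. A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012).
\bibitem{Gu} L. Gurvits, J. Comput. Syst. Sci. {\bf 69}, 448 (2004).
\bibitem{CDS} E. Chitambar, R. Duan and Y. Shi, Phys. Rev. A {\bf 81}, 052310 (2010).
\bibitem{FR} M. Fortin and C. Reutenauer, S\'em. Lothar. Combin. {\bf 52}, B52f (2004).
\bibitem{DM} H. Derksen and V. Makam, On non-commutative rank and tensor rank, arXiv:1606.06701.
\bibitem{HHH} M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. A {\bf 60}, 1888 (1999).
\end{thebibliography}

\end{document}
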